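\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\newcommand{\cadet}{\mathsf{cadet}}
\newcommand{\lsib}{\mathsf{lsib}}
\newcommand{\parent}{\mathsf{parent}}
\newcommand{\base}{\mathsf{base}}
\newcommand{\rec}{\mathsf{rec}}
\newcommand{\bS}{\mathbf{S}}
\newcommand{\A}{\mathcal{A}_{\mathbf{S}}}
\newcommand{\T}{\mathcal{T}^{(m)}(n)}
\newcommand{\U}{\mathcal{U}_{\mathbf{S}}}
\newcommand{\Loc}{\mathcal{L}_{\mathbf{S}}}
\newcommand{\Anc}{\mathcal{K}_{\mathbf{S}}}
\newcommand{\bAnc}{\overline{\mathcal{K}}_{\mathbf{S}}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}

\title[A cancellation-free Bernardi formula]{A cancellation-free Bernardi formula for every deformation of the braid arrangement}
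\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The Bernardi formula counts the regions of a deformation of the braid arrangement by a signed sum of boxed trees. Bernardi removed the signs for transitive arrangements, and Bisain and Hanson did so for Ish-type arrangements. We remove them for all deformations. We define an explicit family of \emph{anchored} trees, put it in bijection with the regions, and cancel all other terms by a sign-reversing involution which preserves regions and is computable in polynomial time. The bijection extends to faces of every dimension, and a statistic on anchored trees gives the characteristic polynomial. We conclude by showing that no local condition on trees can work in general, and that trees of contribution $-1$ exist for every non-transitive arrangement, as Bisain and Hanson suspected.
\end{abstract}

\maketitle

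\section{Introduction}\label{sec:intro}

A \emph{deformation of the braid arrangement} is a finite set of hyperplanes $x_i-x_j=s$ in $\R^n$ with $s\in\mathbb{Z}$. The Catalan, Shi, Linial and Ish arrangements are of this form, as are all graphical arrangements. Their regions can be counted through the characteristic polynomial \cite{zaslavsky}, and in the classical cases the answer is also the size of a family of labeled trees \cite{PS}. It is natural to ask for one family of trees, and one bijection, covering every deformation.

Bernardi \cite{bernardi} expressed the number of regions of any deformation as a signed sum over \emph{boxed trees}. For \emph{transitive} arrangements, he reduced this sum to a set of trees and matched these trees with the regions. Bisain and Hanson \cite{BH} took up the problem of reducing the sum without transitivity. They proved that the terms coming from one tree add up to $0$ or $\pm1$, and they cancelled the remaining negative terms for Ish-type arrangements. More recently, Goregaokar and Lin \cite{GL} used an Euler characteristic to prove that the terms coming from one region add up to $1$. Their argument does not single out a surviving term. Bijections between faces and decorated trees are due to Levear \cite{levear} for the Shi and Catalan arrangements, and to Bernardi \cite{faces} for \emph{strongly transitive} arrangements, a class which omits the Linial arrangement. There are also labelings of the regions of an arbitrary deformation by other objects. Hetyei \cite{hetyei} labels them bijectively by weighted digraphs whose cycles all have negative weight. The generalized Pak--Stanley labeling uses parking functions, but is not injective in general (see \cite{BG}).

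In this paper, we reduce the Bernardi formula to an enumeration of trees with no hypothesis on the arrangement. The starting point is that the closure of a region has a coordinatewise least nonnegative point. Near this point the arrangement is graphical, so the region becomes an acyclic orientation. The lexicographic normal form of this orientation turns out to be the depth-first reading of a tree. The normal form is due to Anisimov and Knuth \cite{AK}, and our treatment of orientations is guided by the theory of heaps of Cartier--Foata and Viennot \cite{CF,viennot}. See \cite{deb} for the use of heaps in the graphical case.

\subsection{Organization and Main Results}
Section~\ref{sec:background} fixes notation. In brief, $\A$ consists of the hyperplanes $x_i-x_j=s$ with $i<j$ and $s\in S_{i,j}$, its number of regions is $r_\bS$, the largest $|s|$ is $m$, and $\T$ is the set of $(m+1)$-ary plane trees with $n$ labeled nodes.

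Section~\ref{sec:anchored} introduces our trees. Read the nodes of $T\in\T$ depth-first, from right to left. The \emph{drift} $d_v$ of a node $v$ is the total number of left siblings along the path from the root to $v$. Compare nodes first by drift and then by label, and call two nodes \emph{linked} if their labels $i<j$ satisfy $d_i-d_j\in S_{i,j}$. We call $T$ \emph{anchored} if, whenever a node $u$ is read before a larger node $v$, the node $v$ is linked to $u$ or to a node read between them. In Section~\ref{sec:bijection}, we prove the following.

\begin{thm}[Theorem \ref{thm:bijection}]\label{thmA}
Let $\A$ be any deformation of the braid arrangement. Assign to a tree the point $x$ with $x_v=d_v+\frac{p}{n+1}$, where $v$ is the $p$-th node read. This induces a bijection from the anchored trees to the regions of $\A$. It extends to a bijection from the anchored boxed trees with $k$ boxes to the faces of dimension $k$.
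\end{thm}

The inverse map is explicit (Remark~\ref{rem:inverse}). On the regions of a transitive arrangement, the trees and the bijection are those of Bernardi. In Section~\ref{sec:involution}, we cancel all other terms of the Bernardi formula.

\begin{thm}[Theorems \ref{thm:involution} and \ref{thm:treeInvolution}]\label{thmB}
For any deformation of the braid arrangement, there is an involution on the terms of the Bernardi formula which fixes the anchored trees and reverses the sign of every other term. There is also such an involution on the trees of nonzero contribution. Both preserve the associated region and are computable in polynomial time.
\end{thm}

Together, Theorems~\ref{thmA} and~\ref{thmB} prove the Bernardi formula and the theorem of Goregaokar and Lin bijectively. In Section~\ref{sec:charpoly}, we refine the count. A \emph{record} of a tree is a node of drift $0$ whose label is less than those of all nodes between it and the root, the root included. The root itself is a record.

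\begin{thm}[Theorem \ref{thm:charpoly}, simplified version]\label{thmC}
The absolute value of the coefficient of $q^k$ in the characteristic polynomial of $\A$ is the number of anchored trees with $k$ records.
\end{thm}

Bernardi's condition on a tree involves only adjacent nodes, while ours may involve any pair. In Section~\ref{sec:locality}, we show that this is unavoidable.

\begin{thm}[Theorems \ref{thm:transitive} and \ref{thm:evasive}]\label{thmD}
If $\bS$ is not transitive, then more than $r_\bS$ trees satisfy Bernardi's condition, and some tree has contribution $-1$. Moreover, for fixed $n$ and $m$, any rule which selects $r_\bS$ trees from $\T$ for every $\bS$ must, in the worst case, inspect all $\binom n2$ sets $S_{i,j}$ to decide whether one tree is selected.
\end{thm}

\section{Background}\label{sec:background}

We use \cite{stanley} as a general reference on arrangements, and we follow the notation of \cite{bernardi,BH}. Write $\N=\{0,1,2,\ldots\}$. Fix a tuple $\bS=(S_{i,j})_{1\le i<j\le n}$ of finite sets of integers, and let $\A$, $r_\bS$ and $m$ be as above, with $m=0$ if $\A$ is empty. For $i<j$, put
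$$S^-_{i,j}=\{s\ge0: -s\in S_{i,j}\},\qquad S^-_{j,i}=\{0\}\cup\{s>0:s\in S_{i,j}\}.$$

A \emph{face} of $\A$ is a nonempty set obtained by choosing, for each hyperplane, either the hyperplane or one of its open sides, and intersecting. The \emph{regions} are the faces of dimension $n$. A \emph{flat} is a nonempty intersection of hyperplanes, including $\R^n$. Let $\mu$ be the M\"obius function of the flats, ordered by reverse inclusion. For $X\supseteq Y$, the sign of $\mu(X,Y)$ is $(-1)^{\dim X-\dim Y}$. The \emph{characteristic polynomial} is $\chi_\bS(q)=\sum_Y\mu(\R^n,Y)q^{\dim Y}$.

\subsection{The Bernardi Formula}

A tree in $\T$ is a rooted plane tree whose vertices are unlabeled leaves and $n$ \emph{nodes}, labeled by $[n]$, each having $m+1$ children. We draw the root at the bottom, and use ``above'' and ``below'' for descendants and ancestors. The number of siblings (leaves included) to the left of $v$ is $\lsib(v)$. If some child of $u$ is a node, the rightmost such child is $\cadet(u)$.

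\begin{defn}\cite[Definition 4.1]{bernardi}
A \emph{cadet sequence} is a sequence of nodes $(v_1,\ldots,v_k)$ with $v_{p+1}=\cadet(v_p)$ for all $p<k$. It is an \emph{$\bS$-cadet sequence} if $\sum_{p=i+1}^j\lsib(v_p)\notin S^-_{v_i,v_j}$ whenever $i<j$. A \emph{boxed tree} $(T,B)$ consists of $T\in\T$ and a partition $B$ of its nodes into cadet sequences, called \emph{boxes}. We write $\U$ for the set of boxed trees all of whose boxes are $\bS$-cadet sequences.
\end{defn}

The \emph{Bernardi formula} \cite[Theorem 4.2]{bernardi} is
\begin{equation}\label{eqn:Bernardi}
r_\bS=\sum_{(T,B)\in\U}(-1)^{n-|B|}.
\end{equation}
As in \cite{BH}, the \emph{contribution} $r_\bS(T)$ of a tree $T$ is the sum of the terms of \eqref{eqn:Bernardi} with underlying tree~$T$.

The tuple $\bS$ is \emph{transitive} if, for distinct $i,j,k$ and $s,t\in\N$, the conditions $s\notin S^-_{i,j}$ and $t\notin S^-_{j,k}$ imply $s+t\notin S^-_{i,k}$. Let $\Loc$ be the set of trees satisfying \emph{Bernardi's condition}: $\lsib(v)\in S^-_{u,v}$ whenever $v=\cadet(u)$. For transitive $\bS$, one has $r_\bS=|\Loc|$ \cite[Theorem 4.6]{bernardi}.

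\subsection{Acyclic Orientations}\label{sec:orientations}

Let $G$ be a graph on $[n]$. A partition $\pi$ of $[n]$ is \emph{connected} if each block induces a connected subgraph. In the quotient graph $G/\pi$, two distinct blocks are adjacent if an edge of $G$ joins them. The flats of the graphical arrangement of $G$ are the spaces $L(\pi)$ of vectors constant on the blocks of a connected partition $\pi$. Its faces correspond to the pairs $(\pi,O)$ with $\pi$ connected and $O$ an acyclic orientation of $G/\pi$. The face $(\pi,O)$ consists of the $y\in L(\pi)$ which increase strictly along the arcs of $O$.

We need two further known facts.

\begin{thm}\cite[Theorem 7.3]{GZ}\label{thm:GZ}
Let $y$ be a vertex of a connected graph. The number of acyclic orientations whose only source is $y$ equals $|\mu(\hat0,\hat1)|$, computed in the lattice of connected partitions of the graph.
\end{thm}

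\begin{defn}\label{def:anchoredOrder}
Let $\Gamma$ be a graph whose vertices are totally ordered by $\prec$. A listing $(y_1,\ldots,y_k)$ of its vertices is \emph{anchored} if, whenever $p<q$ and $y_p\prec y_q$, the vertex $y_q$ is adjacent to one of $y_p,\ldots,y_{q-1}$.
\end{defn}

For each $q$, it suffices to test the largest $p<q$ with $y_p\prec y_q$. Anchored listings are the lexicographic normal forms of \cite{AK}.

\begin{lem}\cite{AK}\label{lem:normalForm}
Each acyclic orientation of $\Gamma$ has exactly one anchored linear extension. It is obtained by repeatedly removing the largest source.
\end{lem}

\begin{proof}
Let $(y_1,\ldots,y_k)$ be a linear extension and remove $y_1,\ldots,y_{p-1}$. Then $y_p$ is a source, and for $q>p$ the vertex $y_q$ fails to be a source exactly when it is adjacent to one of $y_p,\ldots,y_{q-1}$. So the listing is anchored if and only if, for every $p$, no vertex larger than $y_p$ is a source at this stage.
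\end{proof}

\section{Anchored Trees}\label{sec:anchored}

In this section, we encode trees by words and boxed trees by ordered partitions, and then define the anchored ones.

\begin{defn}
Let $d\in\R^n$. Two elements $i<j$ of $[n]$ are \emph{linked} if $d_i-d_j\in S_{i,j}$, and $G_d$ is the graph of linked pairs. We write $u\prec v$ if $d_u<d_v$, or if $d_u=d_v$ and $u<v$. Disjoint nonempty subsets of $[n]$ are compared by comparing their $\prec$-least elements. From now on, ``larger'' and ``smaller'' refer to $\prec$ when applied to nodes or blocks.
\end{defn}

The edges of $G_d$ correspond to the hyperplanes of $\A$ through $d$. Note that linked elements satisfy $|d_u-d_v|\le m$.

\begin{defn}
Let $d\in\N^n$. A \emph{word} on $V\subseteq[n]$ is a listing $w_1\cdots w_k$ of $V$. It is \emph{admissible} if it is empty, or if $d_{w_1}=0$ and $d_{w_{p+1}}\le d_{w_p}+m$ for all $p<k$. The \emph{word of} an ordered partition $(C_1,\ldots,C_k)$ of $V$ lists the blocks in turn, each in $\prec$-increasing order. An ordered partition is \emph{admissible} if its word is.
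\end{defn}

The \emph{drift} of $T\in\T$ is the vector $d=d(T)$ which is $0$ at the root and satisfies $d_v=d_{\parent(v)}+\lsib(v)$ at the other nodes; see \cite{bernardi}. The \emph{reading word} $w(T)$ lists the root and then, recursively, the nodes in the subtrees at its children, taken from right to left. When we discuss a tree, links and $\prec$ refer to its drift. The next lemma is a form of the classical encoding of trees by Dyck paths.

\begin{lem}\label{lem:words}
Let $T\in\T$ have drift $d$.
\begin{enumerate}
\item The parent of a non-root node $v$ is the last node $u$ read before $v$ with $d_u\le d_v$.
\item We have $v=\cadet(u)$ if and only if $v$ is read immediately after $u$ and $d_u\le d_v$.
\end{enumerate}
Moreover, $T\mapsto(d(T),w(T))$ is a bijection from $\T$ to the pairs $(d,w)$ with $d\in\N^n$ and $w$ an admissible word on $[n]$.
\end{lem}

\begin{proof}
The nodes read strictly between $\parent(v)$ and $v$ are those weakly above a right sibling of $v$. They all have drift greater than $d_v$, which gives (1). There are no such nodes exactly when $v$ is a cadet, which with (1) gives (2). By (2) the word $w(T)$ is admissible, and by (1) the pair $(d(T),w(T))$ determines $T$.

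We prove surjectivity by induction on the length of $w$, allowing any set of labels. Length one is clear. Let $v$ be the last letter of $w$, and let $T'$ be the tree of the remaining word. Let $u$ be the last letter before $v$ with $d_u\le d_v$, which exists since $d_{w_1}=0$. Put $s=d_v-d_u$. The letter $u'$ following $u$ satisfies $d_v\le d_{u'}\le d_u+m$, so $s\le m$. The letters between $u$ and $v$ have drift greater than $d_u+s$. By (1), they all lie above $u$ in $T'$, and those which are children of $u$ have more than $s$ left siblings. Hence the child of $u$ with $s$ left siblings is a leaf. Turning this leaf into the node $v$ gives a tree with drift $d$ in which $v$ is read last.
\end{proof}

Comparing definitions, we see that distinct $u,v$ with $d_u\le d_v$ satisfy
\begin{equation}\label{eqn:dictionary}
d_v-d_u\notin S^-_{u,v}\quad\Longleftrightarrow\quad u\prec v\text{ and $u,v$ are not linked}.
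\end{equation}
Call a boxed tree \emph{increasing} if each box is a $\prec$-increasing sequence. (These are the marked trees of \cite{faces}.) By Lemma~\ref{lem:words}(2), an increasing boxing of $T$ is the same as a cutting of $w(T)$ into $\prec$-increasing factors. We always list the boxes $B_1,\ldots,B_k$ in reading order. Lemma~\ref{lem:words} and \eqref{eqn:dictionary} now give the following.

\begin{lem}\label{lem:boxes}
The map $(T,B)\mapsto(d(T);B_1,\ldots,B_k)$ is a bijection from the increasing boxed trees to the pairs consisting of a vector $d\in\N^n$ and an admissible ordered partition of $[n]$. The elements of $\U$ are the increasing boxed trees in which no box contains two linked nodes.\qed
\end{lem}

\begin{defn}\label{def:anchored}
A tree $T\in\T$ with drift $d$ is \emph{anchored} if $w(T)$ is an anchored listing of $G_d$. An increasing boxed tree $(T,B)$ is \emph{anchored} if $B$ is a connected partition of $G_d$ and $(B_1,\ldots,B_k)$ is an anchored listing of $G_d/B$. We denote the sets of anchored trees and anchored boxed trees by $\Anc$ and $\bAnc$.
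\end{defn}

We identify a tree with its boxing into singletons. Thus $\Anc$ is a subset of both $\U$ and $\bAnc$, and it consists of the elements of $\bAnc$ with $n$ boxes.

\begin{rem}\label{rem:base}
Let $\base(v)$ be the last node read before $v$ which is smaller than $v$, if there is one. A tree is anchored if and only if each node $v$ with a base is linked to $\base(v)$ or to a node read between the two.

The base of $v$ always lies below $v$. Indeed, suppose $u\prec v$ is read before $v$ and is not below $v$. Then $u$ is weakly above a right sibling of some $y$ weakly below $v$. We get $y\prec u\prec v$, with $y$ read between $u$ and $v$, so $u\neq\base(v)$. In particular, the nodes without a base are the records. If $\lsib(v)>0$, then $\base(v)=\parent(v)$, and the condition says that \emph{$v$ is linked to its parent or to a node weakly above one of its right siblings}.
\end{rem}

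\begin{ex}\label{ex:anchored}
We record a tree by its reading word, with drifts as subscripts. Let $n=6$ and $S_{i,j}=\{-2,1\}$ for all $i<j$. The tree in Figure~\ref{fig:tree} is $3_0\,5_2\,1_3\,4_2\,6_1\,2_0$. Its records are $3$ and $2$. The nodes $5$, $1$ and $4$ are linked to their bases $3$, $5$ and $3$, and the node $6$ is linked to its right sibling $5$. The tree is therefore anchored. If we exchange the labels $4$ and $6$, Bernardi's condition still holds. However, the node $4$ is then linked to nothing read before it, so the new tree is not anchored.
\end{ex}

\begin{figure}
\centering
\begin{tikzpicture}[scale=0.85]
\draw (0,0)--(-2,1.3) (0,0)--(0,1.3) (0,0)--(2,1.3);
\draw (2,1.3)--(0.8,2.6) (2,1.3)--(2,2.6) (2,1.3)--(3.2,2.6);
\node[draw,circle,fill=white] at (0,0) {$3$};
\node[draw,circle,fill=white] at (-2,1.3) {$2$};
\node[draw,circle,fill=white] at (0,1.3) {$6$};
\node[draw,circle,fill=white] at (2,1.3) {$5$};
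\node[draw,circle,fill=white] at (0.8,2.6) {$4$};
\node[draw,circle,fill=white] at (2,2.6) {$1$};
\end{tikzpicture}
\caption{The anchored tree of Example~\ref{ex:anchored}. The leaves above $1$, $2$, $4$ and $6$ are not drawn.}\label{fig:tree}
\end{figure}

\begin{ex}\label{ex:Ish}
Let $\A$ be of \emph{Ish type}, meaning that $0\in S_{1,j}$ for all $j$ and $S_{i,j}=\{0\}$ for $i>1$. A leftmost child is then linked to its parent, so only the nodes with left siblings are constrained. The link required of such a node joins two different drifts, and so involves the node $1$. In an anchored tree, therefore, no node read before $1$ has a left sibling. It follows that a tree is anchored if and only if every node $v$ with $\lsib(v)>0$ is of one of two kinds: $v=1$ and $v$ is linked to its parent, or $v$ is a child or left sibling of $1$ and is linked to $1$. This is a close relative of the family found in \cite[Section 5]{BH}.
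\end{ex}

\section{The Bijection for Regions and Faces}\label{sec:bijection}

In this section, we prove Theorem~\ref{thmA}. Let $d\in\R^n$. In a neighborhood of $d$, the arrangement $\A$ is a translate of the graphical arrangement of $G_d$. Hence the faces $F$ with $d\in\overline F$ correspond bijectively to the pairs $(\pi,O)$ of Section~\ref{sec:orientations} for the graph $G_d$. We call $(\pi,O)$ the \emph{type of $F$ at $d$}. The affine span of $F$ is $d+L(\pi)$, so $\dim F=|\pi|$.

\begin{lem}\label{lem:least}
Let $F$ be a face of $\A$. Then $\overline F\cap\R_{\ge0}^n$ has a coordinatewise least point $d(F)$, and $d(F)\in\N^n$. If $F$ has type $(\pi,O)$ at a point $d\in\overline F\cap\R^n_{\ge0}$, then $d=d(F)$ if and only if every source of $O$ contains an element $v$ with $d_v=0$.
\end{lem}

\begin{proof}
The set $\overline F$ is defined by inequalities of the form $x_v\ge x_u+s$. It is therefore closed under coordinatewise minimum and under translation by multiples of $(1,\ldots,1)$. So $\overline F\cap\R^n_{\ge0}$ is nonempty and closed, and a point of it which minimizes $\sum_vx_v$ is its least point.

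Suppose $d$ is positive on some source $C$ of $O$, and let $\mathbf 1_C$ be the indicator vector of $C$. Then $-\mathbf 1_C$ lies in $L(\pi)$ and weakly increases along $O$. Thus $d-\varepsilon\mathbf 1_C\in\overline F\cap\R_{\ge0}^n$ for small $\varepsilon>0$, and $d\ne d(F)$.

Suppose instead that $d$ has a zero in every source, and let $x\in\overline F\cap\R^n_{\ge0}$. The vector $x-d$ lies in $L(\pi)$ and weakly increases along $O$. It is nonnegative on each source, and hence everywhere. Thus $d=d(F)$.

Finally, every component of $G_{d(F)}$ contains a source, and so contains a zero of $d(F)$. Since linked coordinates differ by integers, $d(F)\in\N^n$.
\end{proof}

The next lemma explains why normal forms can be read as trees.

\begin{lem}\label{lem:automatic}
Let $d\in\N^n$, let $\pi$ be a connected partition of $G_d$, and let $(C_1,\ldots,C_k)$ be an anchored listing of $G_d/\pi$. If $d$ has a zero in $C_1$, then $(C_1,\ldots,C_k)$ is admissible.
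\end{lem}

\begin{proof}
The first letter of the word is a zero of $d$. Let $u$ be immediately followed by $v$. If they lie in one block and $d_v>d_u+m$, then no link joins the letters of that block up to $u$ with those from $v$ on. This contradicts connectedness. Otherwise, $u$ is the largest element of some $C_p$ and $v$ is the least element of $C_{p+1}$. If $C_{p+1}\prec C_p$, then $d_v\le d_u$. If $C_p\prec C_{p+1}$, then some $u'\in C_p$ is linked to some $v'\in C_{p+1}$, and $d_v\le d_{v'}\le d_{u'}+m\le d_u+m$.
\end{proof}

For an increasing boxed tree $(T,B)$ with drift $d$, define a point $x=x(T,B)$ by
$$x_v=d_v+\frac p{n+1}\qquad\text{for }v\in B_p,$$
and let $F(T,B)$ be the face of $\A$ containing it. When all boxes are singletons, no difference $x_u-x_v$ is an integer. The face is then a region, which we denote by $R(T)$.

\begin{thm}[Theorem \ref{thmA}]\label{thm:bijection}
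For every $\bS$, the map $(T,B)\mapsto F(T,B)$ is a bijection from $\bAnc$ to the faces of $\A$, and $\dim F(T,B)=|B|$. In particular, $T\mapsto R(T)$ is a bijection from $\Anc$ to the regions, and $r_\bS=|\Anc|$.
\end{thm}

\begin{proof}
Let $(T,B)$ be an increasing boxed tree with drift $d$, such that $B$ is a connected partition of $G_d$. The vector $d$ is integral, and any two coordinates of $x(T,B)-d$ differ by less than $1$. So the segment from $d$ to $x(T,B)$ meets only hyperplanes which contain $d$. It follows that $d\in\overline{F(T,B)}$ and that
\begin{equation}\label{eqn:type}
F(T,B)\text{ has type }(B,O)\text{ at }d,\text{ where $O$ points from earlier boxes to later ones.}
\end{equation}
In particular, $\dim F(T,B)=|B|$.

Now let $(T,B)\in\bAnc$ and $F=F(T,B)$. By Lemma~\ref{lem:normalForm}, the box $B_1$ is the largest source of $O$. Its least element is the root, which has drift $0$. Hence the least element of every source has drift $0$, and Lemma~\ref{lem:least} gives $d=d(F)$. Thus $F$ determines $d$, and then the type $(B,O)$. It determines the order of the boxes by Lemma~\ref{lem:normalForm}, and finally $(T,B)$ by Lemma~\ref{lem:boxes}. This proves injectivity.

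Conversely, let $F$ be a face, and let $(\pi,O)$ be its type at $d=d(F)\in\N^n$. Let $(C_1,\ldots,C_k)$ be the anchored linear extension of $O$. The source $C_1$ contains a zero of $d$ by Lemma~\ref{lem:least}. By Lemmas~\ref{lem:automatic} and~\ref{lem:boxes}, the data $(d;C_1,\ldots,C_k)$ come from some $(T,B)\in\bAnc$. By \eqref{eqn:type}, the faces $F(T,B)$ and $F$ have the same type at $d$, so they are equal.
\end{proof}

\begin{rem}\label{rem:inverse}
The proof gives a polynomial-time inverse. For each inequality $x_v\ge x_u+s$ defining $\overline F$, draw an arc $u\to v$ of weight $s$. Then $d(F)_v$ is the maximum weight of a (possibly empty) path ending at $v$, which the Bellman--Ford algorithm computes. The word is obtained by repeatedly removing the largest source, and the tree is read off from Lemma~\ref{lem:words}(1).
\end{rem}

\begin{rem}\label{rem:sameMap}
For any $T\in\T$, the region $R(T)$ is the one attached to $T$ in \cite[Section 8]{bernardi} and \cite{GL}. There, all vertices (leaves included) are ordered by drift and then by reading order. For nodes $u\ne v$ and $0\le s\le m$, one imposes $x_u-x_v<s$ if $u$ precedes the child $c$ of $v$ with $s$ left siblings, and $x_u-x_v>s$ otherwise. The vertices read between $v$ and $c$ have drift greater than $d_v+s$. So $u$ precedes $c$ exactly when $d_u<d_v+s$, or $d_u=d_v+s$ and $u$ is read before $v$. Our point satisfies $x_u-x_v<s$ in exactly these cases.
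\end{rem}

\section{The Sign-Reversing Involutions}\label{sec:involution}

In this section, we prove Theorem~\ref{thmB}. The cancellation takes place within classes which are finer than the regions.

\begin{defn}
The \emph{heap} of $T\in\T$ is the pair $(d,P)$, where $d=d(T)$ and $P$ is the partial order on $[n]$ generated by the relations $u<_Pv$ for linked nodes with $u$ read before $v$.
\end{defn}

By \eqref{eqn:type}, the heap of $T$ determines $R(T)$. For the rest of this section, fix a heap $(d,P)$. An ordered partition of $V\subseteq[n]$ is \emph{compatible} if, whenever $u<_Pv$ are in $V$, the block of $u$ comes strictly before the block of $v$. Write $[n]=\{z_1\prec\cdots\prec z_n\}$ and $V_j=\{z_1,\ldots,z_j\}$. Let $W_j$ be the set of admissible compatible ordered partitions of $V_j$, so that $W_0=\{\emptyset\}$. Linked nodes are comparable in $P$, and their relations generate $P$. By Lemma~\ref{lem:boxes}, we may therefore identify $W_n$ with the set of $(T,B)\in\U$ for which $T$ has heap $(d,P)$.

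Call $j\in[n]$ \emph{supported} if $d_{z_j}=0$, or if $u<_Pz_j$ for some $u\in V_{j-1}$. This depends only on the heap.

\begin{lem}\label{lem:insertion}
Deleting $z=z_j$ defines a map $W_j\to W_{j-1}$. Let $C=(C_1,\ldots,C_k)\in W_{j-1}$, and let $a$ be the last index for which $C_a$ contains an element $u<_Pz$, with $a=0$ if there is none. The fiber over $C$ consists of the following.
\begin{enumerate}
\item Disjoint pairs, indexed by certain $p>a$. In one member of the pair, $z$ is added to $C_p$. In the other, the block $\{z\}$ is inserted just after $C_p$. The two members have the same word.
\item One further element $\sigma_j(C)$ if $j$ is supported, and none otherwise. It is obtained by inserting $\{z\}$ just after $C_a$ (at the front if $a=0$).
\end{enumerate}
\end{lem}

\begin{proof}
Recall that $z$ is the largest element of $V_j$. If $z$ is first in an admissible word on $V_j$, then $d$ vanishes on $V_j$. If $u,z,v$ are consecutive letters, then $d_v\le d_z\le d_u+m$. So deleting $z$ preserves admissibility, and it clearly preserves compatibility.

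Let $C^p$ be obtained by inserting $\{z\}$ just after $C_p$, for $0\le p\le k$. Let $\widetilde C^p$ be obtained by adding $z$ to $C_p$, for $1\le p\le k$. Since $z$ is largest, $C^p$ and $\widetilde C^p$ have the same word. Call $p$ \emph{open} if the word of $C^p$ is admissible. Thus $0$ is open if and only if $d_z=0$, and $p\ge1$ is open if and only if $d_z\le d_u+m$ for some $u\in C_p$.

Let $b$ be the first index for which $C_b$ contains an element $v>_Pz$, with $b=k+1$ if there is none. Since $C$ is compatible and $P$ is transitive, $a<b$. Now $C^p$ is compatible if and only if $a\le p<b$, and $\widetilde C^p$ is compatible if and only if $a<p<b$. The fiber therefore consists of the pairs $\{C^p,\widetilde C^p\}$ for open $p$ with $a<p<b$, together with $C^a$ if $a$ is open.

It remains to show that $a$ is open if and only if $j$ is supported. If $a=0$, both statements say that $d_z=0$. If $a\ge1$, then $j$ is supported, and we choose $u\in C_a$ with $u<_Pz$. By the definition of $P$, some $y\in[n]$ is linked to $u$ and satisfies $u<_Py\le_Pz$. If $y$ were in $V_{j-1}$, it would lie in a block after $C_a$, contrary to the choice of $a$. Hence $y\succeq z$, and $d_z\le d_y\le d_u+m$. So $a$ is open.
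\end{proof}

We define maps $\omega_j:W_j\to W_j$ recursively. Let $\omega_0$ be the identity, and put
\begin{equation}\label{eqn:omega}
\omega_j(D)=\begin{cases}\sigma_j(\omega_{j-1}(C))&\text{if $j$ is supported and }D=\sigma_j(C),\\ \text{the partner of $D$ in Lemma~\ref{lem:insertion}(1)}&\text{otherwise.}\end{cases}
\end{equation}
In words, we remove the largest node for as long as it sits in the position prescribed by $\sigma$. We then merge or split one block, and put the removed nodes back by $\sigma$. This last step may change the underlying tree. The maps $\omega_n$ for all heaps combine to a map $\omega:\U\to\U$.

\begin{thm}[Theorem \ref{thmB}, first part]\label{thm:involution}
The map $\omega$ is an involution which preserves heaps, and hence regions. Its set of fixed points is $\Anc$, and on all other elements of $\U$ it changes the number of boxes by one. It is computable in polynomial time.
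\end{thm}

\begin{proof}
The map $\sigma_j$ is injective and adds one block. By induction, $\omega_j$ is thus an involution which changes the number of blocks by one away from its fixed points. Also by induction, $\omega_n$ has a fixed point if and only if every $j$ is supported, and the only fixed point is then $\sigma_n\cdots\sigma_1(\emptyset)$. All of its blocks are singletons. Evaluating $\omega_j$ calls $\omega_{j-1}$ at most once, which gives the claim on running time.

Let $T$ be a tree with heap $(d,P)$, boxed into singletons. By Lemma~\ref{lem:insertion}, it is fixed if and only if, in the restriction of $w(T)$ to each $V_j$, the letter $z_j$ either comes first or immediately follows a letter $u<_Pz_j$. The letter preceding $z_j$ in this restriction is $\base(z_j)$. So $T$ is fixed if and only if
\begin{equation}\label{eqn:fixed}
\base(v)<_Pv\quad\text{for every node $v$ with a base.}
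\end{equation}
Suppose \eqref{eqn:fixed} holds. The last step in a chain of links from $\base(v)$ to $v$ then joins $v$ to its base or to a node read between the two. Thus $T$ is anchored. Conversely, let $T$ be anchored and $u=\base(v)$. Each node $y$ read after $u$, up to and including $v$, is larger than $u$. It is therefore linked to $u$ or to a node read between $u$ and $y$. By induction along the word, $u<_Py$ for all such $y$. In particular, $u<_Pv$.
\end{proof}

\begin{ex}\label{ex:involution}
Let $n=3$, $S_{1,2}=S_{2,3}=\{0\}$ and $S_{1,3}=\{0,2\}$. Consider the heap with $d=(2,1,0)$ whose only relation is $3<_P1$. Here $3\prec2\prec1$, and $j=2$ is not supported. The set $W_3$ has four elements, and $\omega$ pairs them as
$$\{3\}\{2\}\{1\}\leftrightarrow\{3\}\{2,1\},\qquad\{3\}\{1\}\{2\}\leftrightarrow\{3,2\}\{1\}.$$
The second pair cancels the tree $3_0\,1_2\,2_1\in\Loc$ against a boxing of the tree $3_0\,2_1\,1_2$, whose contribution is $-1$. Both trees lie in the region given by $x_3<x_2<x_1$ and $x_1-x_3>2$. The least nonnegative point of its closure is $(2,0,0)$, and its anchored tree is $3_0\,1_2\,2_0$.
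\end{ex}

The involutions of \cite{BH} act on the trees of nonzero contribution, not on boxed trees. To construct one of this kind, we need \cite[Theorem 1]{BH} in a form which applies to restricted words. We include a short proof.

\begin{lem}\label{lem:pm1}
Suppose that some factors of a word of length $k$ are declared allowed, in such a way that single letters are allowed and nonempty factors of allowed factors are allowed. Then the sum of $(-1)^{k-|C|}$ over all cuttings $C$ of the word into allowed factors is $0$ or $\pm1$. It is computable in polynomial time.
\end{lem}

\begin{proof}
Let $g_q$ be the sum of $(-1)^{|C|}$ over such cuttings of the first $q$ letters. Put $h_q=g_0+\cdots+g_q$, so that $h_{-1}=0$ and $h_0=1$. For $q\ge1$, let $\ell(q)$ be the least $p$ such that the letters in positions $p+1,\ldots,q$ form an allowed factor. Removing the last factor gives $g_q=-(g_{\ell(q)}+\cdots+g_{q-1})$, that is, $h_q=h_{\ell(q)-1}$. Hence every $h_q$ is $0$ or $1$, and the sum in question is $(-1)^k(h_k-h_{k-1})$.
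\end{proof}

\begin{thm}[Theorem \ref{thmB}, second part]\label{thm:treeInvolution}
There is a heap-preserving involution on $\{T\in\T:r_\bS(T)\neq0\}$ which fixes each anchored tree and sends every other tree to one of opposite contribution. It is computable in polynomial time.
\end{thm}

\begin{proof}
Let $Y_j$ be the set of admissible words on $V_j$ which are linear extensions of the restriction of $P$. For $w\in Y_j$, let $c(w)$ be the sum of $(-1)^{j-|C|}$ over the $C\in W_j$ with word $w$. These $C$ are the cuttings of $w$ into $\prec$-increasing antichains of $P$, so $c(w)\in\{0,\pm1\}$ by Lemma~\ref{lem:pm1}. The words in $Y_n$ encode the trees with heap $(d,P)$, and $c(w(T))=r_\bS(T)$.

Deleting $z_j$ maps $Y_j$ to $Y_{j-1}$ and commutes with taking the word of an ordered partition. The fiber over $w\in Y_{j-1}$ has at most $j$ elements. By Lemma~\ref{lem:insertion}, the sum of $c$ over this fiber is $c(w)$ if $j$ is supported, and $0$ otherwise. Order the fiber by the position of $z_j$, and pair its $i$-th word with $c=1$ with its $i$-th word with $c=-1$, whenever both exist. If $j$ is supported and $c(w)\neq0$, exactly one word with $c\neq0$ is left over. We call it $\sigma'_j(w)$, and note that $c(\sigma_j'(w))=c(w)$. In all other cases, no such word is left over.

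Now use these pairs and the maps $\sigma'_j$ in the recursion \eqref{eqn:omega}. This gives an involution on $\{w\in Y_n:c(w)\ne0\}$, computable in polynomial time, which negates $c$ away from its fixed points. If some $j$ is not supported, there is no fixed point, and by the proof of Theorem~\ref{thm:involution} no anchored tree has heap $(d,P)$. Otherwise the only fixed point is $\sigma_n'\cdots\sigma_1'(\emptyset)$, and we must show that it is the anchored tree with this heap.

Let $w^j$ be the word of $\sigma_j\cdots\sigma_1(\emptyset)$, so that $w^n$ encodes this tree. Suppose $u\prec z_i$ and $u$ immediately precedes $z_i$ in $w^j$. Then it also does so in $w^i$, and so $u<_Pz_i$. Hence the only element of $W_j$ with word $w^j$ is the partition into singletons. Apply this with $j-1$ in place of $j$. The elements of $W_j$ whose words lie over $w^{j-1}$ then form a single fiber of Lemma~\ref{lem:insertion}, and each pair in that fiber cancels within its own word. So $w^j$ is the only word over $w^{j-1}$ with $c\neq0$. Thus $\sigma'_j(w^{j-1})=w^j$ for all $j$, as required.
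\end{proof}

\section{The Characteristic Polynomial}\label{sec:charpoly}

In this section, we prove Theorem~\ref{thmC} together with its extension to faces. A box of $(T,B)\in\bAnc$ is a \emph{record} if it is smaller than all earlier boxes. Let $\rec(T,B)$ be the number of records. By Remark~\ref{rem:base}, this agrees with our earlier definition when the boxes are singletons. Deshpande and Menon \cite{DM} found a similar statistic on the leftmost branch for a class of transitive arrangements. For graphical arrangements, the decomposition used below goes back to Greene and Zaslavsky \cite{GZ}.

\begin{thm}[Theorem \ref{thmC}]\label{thm:charpoly}
For every $\bS$,
$$\sum_{(T,B)\in\bAnc}t^{|B|}q^{\rec(T,B)}=\sum_{X\supseteq Y}|\mu(X,Y)|\,t^{\dim X}q^{\dim Y},$$
where $X$ and $Y$ range over the flats of $\A$. In particular,
$$(-1)^n\chi_\bS(-q)=\sum_{T\in\Anc}q^{\rec(T)}.$$
\end{thm}

\begin{proof}
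Each flat can be written uniquely as $Y=d+L(\rho)$, where $\rho$ is a partition of $[n]$ and $d$ has minimum $0$ on each block of $\rho$. The pairs which occur are exactly those with $d\in\N^n$ and $\rho$ a connected partition of $G_d$. The hyperplanes containing $Y$ correspond to the edges of $G_d$ inside the blocks of $\rho$. So the flats containing $Y$ are the $X=d+L(\pi)$, with $\pi$ a connected partition refining $\rho$.

For $V\in\rho$, let $\Gamma_V$ be the subgraph of $G_d/\pi$ induced by the blocks contained in $V$. The interval from $X$ to $Y$ is the product of the lattices of connected partitions of the graphs $\Gamma_V$. By Theorem~\ref{thm:GZ}, $|\mu(X,Y)|$ counts the families $(O_V)_{V\in\rho}$ in which $O_V$ is an acyclic orientation of $\Gamma_V$ whose only source is the smallest vertex. It thus suffices to give a bijection from $\bAnc$ to these data $(d,\rho,\pi,(O_V))$ under which $|B|=|\pi|$ and $\rec(T,B)=|\rho|$.

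Given $(T,B)\in\bAnc$, put $d=d(T)$ and $\pi=B$. Cut the list of boxes just before each record. Let the blocks of $\rho$ be the unions of the resulting segments, and orient each $\Gamma_V$ from earlier boxes to later ones. Each segment is an anchored listing which begins with its smallest box. By Lemma~\ref{lem:normalForm}, this box is the largest source of $O_V$, and hence the only one. In particular, $V$ is connected. Since a record is no larger than $B_1$, it contains a node of drift $0$. So the data are of the required form.

Conversely, given the data, take the anchored linear extension of each $O_V$. It begins with its smallest block, which contains a zero of $d$. Concatenate these lists in decreasing order of their first blocks. The records of the result are exactly these first blocks. For any other block, the last smaller block before it lies in the same list. The concatenation is therefore anchored, and Lemmas~\ref{lem:automatic} and~\ref{lem:boxes} turn it into an element of $\bAnc$. The two constructions are mutually inverse by Lemma~\ref{lem:normalForm}.

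The second identity is the coefficient of $t^n$ in the first.
\end{proof}

\begin{ex}
For the arrangement of Example~\ref{ex:involution}, the anchored trees are the six trees with drift $(0,0,0)$ and the trees $2_0\,3_0\,1_2$, $\;3_0\,1_2\,2_0$ and $3_0\,1_2\,2_2$. Counting records gives
$$q(q+1)(q+2)+q+q^2+q=q(q+2)^2.$$
Thus $\chi_\bS(q)=q(q-2)^2$ and $r_\bS=9$.
\end{ex}

\section{Transitivity and Locality}\label{sec:locality}

In this section, we compare anchored trees with those of Bernardi and prove Theorem~\ref{thmD}. By Lemma~\ref{lem:words}(2) and \eqref{eqn:dictionary}, a tree lies in $\Loc$ if and only if each node which is read immediately after a smaller node is linked to it. This is the case $q=p+1$ of Definition~\ref{def:anchoredOrder}, so
$$\Anc\subseteq\Loc.$$
The implication (2)$\Rightarrow$(1) below confirms the suspicion stated in \cite[Section 1.1]{BH}.

\begin{thm}[Theorem \ref{thmD}, first part]\label{thm:transitive}
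The following are equivalent.
\begin{enumerate}
\item The tuple $\bS$ is transitive.
\item No tree has contribution $-1$.
\item $|\Loc|=r_\bS$.
\item $\Loc=\Anc$.
\end{enumerate}
\end{thm}

\begin{proof}
The implication (1)$\Rightarrow$(2) is Bernardi's argument. Under transitivity, a cadet sequence is an $\bS$-cadet sequence as soon as its consecutive pairs are. If $T$ has $e$ $\bS$-cadet sequences of length two, then $r_\bS(T)=(1-1)^e\in\{0,1\}$.

Assume (2). By Lemma~\ref{lem:pm1}, all contributions are then nonnegative. A tree in $\Loc$ can only be boxed into singletons, so it contributes $1$. Hence \eqref{eqn:Bernardi} gives $r_\bS\ge|\Loc|\ge|\Anc|=r_\bS$, which is (3). By Theorem~\ref{thm:bijection}, (3) implies (4).

Finally, suppose (1) fails. Choose distinct $i,j,k$ and $s,t\in\N$ with $s\notin S^-_{i,j}$, $t\notin S^-_{j,k}$ and $s+t\in S^-_{i,k}$. Put $d_j=s$, $d_k=s+t$, and $d_v=0$ for all other $v$. By \eqref{eqn:dictionary}, we have $i\prec j\prec k$, the element $j$ is linked to neither $i$ nor $k$, and $i$ is linked to $k$. Form a word as follows. List the labels $v>i$ other than $j,k$ in decreasing order, then $i,k,j$, and then the remaining labels in decreasing order. This word is admissible because $s+t\le m$, so it encodes a tree $T$. The only letter which immediately follows a smaller one is $k$, so $T\in\Loc$. The letters $i,k,j$ show that $T\notin\Anc$. Thus (4) fails.
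\end{proof}

To decide whether a given tree is anchored, we ask one question about each set $S_{i,j}$: whether it contains $d_i-d_j$. We end by showing that, in the worst case, no other family of trees can be recognized with fewer questions. The proof uses the parity argument for evasiveness from \cite{RV}.

\begin{thm}[Theorem \ref{thmD}, second part]\label{thm:evasive}
Fix $n\ge2$ and $m\ge0$. Suppose that for every tuple $\bS$ with these parameters we are given a set $\mathcal F_\bS\subseteq\T$ of size $r_\bS$. Then there is a tree $T$ with the following property. Any deterministic procedure which decides whether $T\in\mathcal F_\bS$ by adaptively inspecting the sets $S_{i,j}$ must, for some $\bS$, inspect all $\binom n2$ of them.
\end{thm}

\begin{proof}
Let $Z=\{-m,m\}\setminus\{0\}$. For a graph $G$ on $[n]$, let $\bS(G)$ have $S_{i,j}=Z\cup\{0\}$ if $ij$ is an edge, and $S_{i,j}=Z$ otherwise. The map $x\mapsto-x$ induces an involution on the regions of $\mathcal A_{\bS(G)}$. By convexity, a region is fixed if and only if it contains the origin. Such a region exists if and only if $G$ has no edges. Thus $r_{\bS(G)}$ is odd for exactly one $G$, and $\sum_G|\mathcal F_{\bS(G)}|$ is odd. So some tree $T$ lies in $\mathcal F_{\bS(G)}$ for an odd number of graphs $G$.

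Suppose that a procedure for $T$ always leaves some set uninspected. Group the graphs $G$ according to the sequence of questions and answers on the input $\bS(G)$. Within a group, the uninspected edges are arbitrary, so each group has even size. The graphs with $T\in\mathcal F_{\bS(G)}$ form a union of groups, which is a contradiction.
\end{proof}

\begin{rem}
For fixed $m$, the trees in $\T$ have bounded degree, so for large $n$ each has two nodes which are far apart. By Theorem~\ref{thm:evasive}, no condition which consults $S_{i,j}$ only for nodes $i,j$ within a bounded distance can select $r_\bS$ trees for all $\bS$. In this sense, Bernardi's bijection extends to all deformations, but the local description of his trees does not.
\end{rem}

\end{document}
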